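\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtw}{d_{\mathrm{DTW}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\setlist[enumerate]{label=(\roman*),itemsep=2pt,topsep=4pt}

\title{Near-neighbor searching under dynamic time warping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate near-neighbor searching under dynamic time warping (DTW) among $n$ curves with at most $m$ vertices each, in a fixed dimension. Earlier data structures have an approximation factor linear in $m$ or use space exponential in $m$. Driemel and Silvestri asked in 2017 whether a sublinear factor is possible. We answer this question for unconstrained DTW and for both standard alignment constraints. If the alignment is confined to a band of width $w$, we obtain approximation factor $O(w\log^2 m)$ with space $n^{1+\eps}\poly(m)$ and query time $n^{\eps}\poly(m)$, for any fixed $\eps>0$. If the alignment has bounded speed, we obtain factor $O(m^{\eps})$ with polynomial space and the same query time. In both cases the reported curve satisfies a relaxed version of the constraint. Under the orthogonal vectors conjecture, polynomial preprocessing and strongly sublinear query time cannot give factor $w^{1-\eps}$ for a band, nor factor $m^{1-\eps}$ for unconstrained DTW. Our data structures depend on the data. We also prove, unconditionally, that locality-sensitive hashing with factor $m^{1-\eps}$ has collision probability exponentially small in a power of $m$, even for alignments of speed two.
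\end{abstract}

\section{Introduction}

We consider the problem of finding, in a large set of curves, one that resembles a query curve under dynamic time warping. This distance aligns two point sequences monotonically and adds up the distances between aligned points. It comes from speech recognition~\cite{Ita75,SC78} and is a standard similarity measure in time series mining~\cite{KR05,R12}. Applications usually restrict the alignment, either by confining it to a band around the diagonal or by bounding its slope. We call these the \emph{anchored} and the \emph{speed} constraint, as in~\cite{DS17}.

In the \emph{$(c,r)$-near neighbor problem}~\cite{IM98} we preprocess $n$ curves, each with at most $m$ vertices. Given a query curve within distance $r$ of one of them, we have to report one within distance $cr$. Driemel and Silvestri~\cite{DS17} gave the first solution with provable guarantees for DTW. Its approximation factor $c$ is linear in $m$, with or without constraints, and they left a sublinear factor as an open problem. We show that a sublinear factor can be achieved under either constraint and, assuming a standard conjecture, that nothing much below linear can be achieved without one.

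\subsection{State of the art}

Throughout, the dimension $d$ is a constant. The data structure of~\cite{DS17} is based on locality-sensitive hashing (LSH). It has almost linear size, query time $O(m\log n)$ and approximation factor $O(m)$. The same paper treats the two constraints in a bi-criteria sense, which means that the reported curve may need a less constrained alignment. The factor for DTW remains $O(m)$ there. Emiris and Psarros~\cite{EP18} achieve factor $1+\eps$ with space and query time exponential in $m$. Filtser, Filtser and Katz~\cite{FFK23} reduce the query time to nearly linear in $m$, using space $n\cdot 2^{O(m)}$ for fixed $\eps$. These structures have polynomial size only for $m=O(\log n)$. The indexes used in practice prune the search with lower bounds on the distance~\cite{KR05,R12} and may inspect every curve in the worst case. We know of no earlier data structure with polynomial space, strongly sublinear query time and factor $m^{1-\Omega(1)}$ for DTW, under either constraint.

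One reason is that DTW violates the triangle inequality. Repeating a vertex many times costs nothing, but multiplies the cost of any error at that vertex. This effect is also behind known lower bounds for a single pair of curves. Braverman et al.~\cite{BCKWY19} show that the one-way communication complexity of $c$-approximating DTW is $\widetilde\Theta(m/c)$. Wang~\cite{Wang26} shows that, under the orthogonal vectors conjecture, DTW of run-length encoded strings is hard to approximate even within an almost linear factor. On the positive side, Kuszmaul~\cite{Kus19} computes an $O(m^{\eps})$-approximation for one pair in time $\widetilde O(m^{2-\eps})$. For the Fr\'echet distance, which does satisfy the triangle inequality, near-neighbor searching was first studied by Indyk~\cite{Ind02}, and conditional lower bounds for small constant factors appear in~\cite{BDNP22}.

\subsection{Our results}

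We write $O^*(\cdot)$ to suppress factors polynomial in $m$ and $\log n$. Table~\ref{tab} lists our upper bounds together with the earlier ones.

Our first result concerns alignments in a band of width $w$. We obtain approximation factor $O(w\log^2m)$ with space $O^*(n^{1+\eps})$ and query time $O^*(n^{\eps})$ (Theorem~\ref{thm:anch}). The query time drops to $O^*(1)$ if one of the factors $\log m$ is replaced by $\log(nm)$. Thus the approximation is governed by the amount of warping, and depends only logarithmically on the length of the curves.

Our second result concerns alignments of constant speed, which may drift a distance $\Omega(m)$ from the diagonal. For every fixed $\eps>0$ we obtain factor $O(m^{\eps})$ with polynomial space (Theorem~\ref{thm:speed}).

Section~\ref{sec:lower} contains the lower bounds. Assume the orthogonal vectors conjecture, and require polynomial preprocessing and strongly sublinear query time. Then factor $m^{1-\eps}$ is impossible for unconstrained DTW, and factor $w^{1-\eps}$ is impossible for a band (Theorem~\ref{thm:ov}). So the exponent of $w$ in our first result is optimal. Some relaxation of the band is necessary too. Finally, any LSH scheme with factor $m^{1-\eps}$ has collision probability at most $\exp(-m^{\eps/2-o(1)})$, already for speed two and even if far curves may collide (Theorem~\ref{thm:lsh}). Hence our second result cannot be obtained by hashing that is independent of the data.

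\begin{table}[t]
\centering\small
\caption{Near-neighbor data structures for DTW. Factors polynomial in $m$ and $\log n$ are omitted from space and query time, and $\eps>0$ is any constant. The column ``Alignment'' gives the width or speed guaranteed for the reported curve. The integer $\ell\ge1$ is a trade-off parameter. The last row assumes constant $w$.}
\label{tab}
\medskip
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Constraint & Space & Query time & Approximation & Alignment & Reference\\
\hline
none & $n$ & $1$ & $O(m)$ & & \cite{DS17}\\
 & $n\,2^{O(m)}$ & $1$ & $1+\eps$ & & \cite{FFK23}\\
\hline
$w$-anchored & $n\,w^{O(m/\ell)}$ & $w^{O(m/\ell)}$ & $O(m)$ & $w+2\ell-2$ & \cite{DS17}\\
 & $n^{1+\eps}$ & $n^{\eps}$ & $O(w\log^2m)$ & $O(w\log m)$ & Thm.~\ref{thm:anch}\\
 & $n^{1+\eps}$ & $1$ & $O(w\log m\log(nm))$ & $O(w\log m)$ & Thm.~\ref{thm:anch}\\
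\hline
$w$-speed & $n\,(w\ell)^{O(m/\ell)}$ & $(w\ell)^{O(m/\ell)}$ & $O(m)$ & $w\ell$ & \cite{DS17}\\
 & $n^{O(1)}$ & $n^{\eps}$ & $O(m^{\eps})$ & $O(m^{\eps})$ & Thm.~\ref{thm:speed}\\
\hline
\end{tabular}
\end{table}

Both upper bounds come from one search tree (Section~\ref{sec:ds}). We cut the query into a hierarchy of blocks. For each block, a node of the tree stores a dictionary of $\poly(m)$ \emph{words}, which describe subcurves that are frequent among the curves of that node. The candidates for the dictionary of a block are the concatenations of the words of its sub-blocks. If the query is well described by the dictionaries on all levels, then it is close to a word of full length, and we have precomputed an answer for that word. Otherwise, on some level, the query has blocks that are close to a candidate but far from the dictionary. Few curves of the node contain such a subcurve. A random such block therefore leads to a much smaller child, which probably still holds the near neighbor.

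Two features keep the errors from multiplying along the hierarchy. First, the query is compared directly with the words on every level. Second, we charge the cost of an alignment to the word (Section~\ref{sec:words}). Replacing a curve by a nearby one then changes this cost only additively, although DTW has no triangle inequality.

Several ingredients have precedents. Replacing the blocks of a query by stored representatives, level by level, is the idea of Indyk's Fr\'echet data structure~\cite{Ind02}; there the approximation factors of the levels multiply. The alternative between a dense ball and a good split goes back to his data structure for $\ell_\infty$~\cite{Ind01} and underlies data-dependent hashing for general metrics~\cite{ANNRW18}. We limit the overlap of the children by the ball growing of Awerbuch and Peleg~\cite{AP90}. Our reduction from orthogonal vectors is elementary and, like~\cite{BCKWY19,Wang26}, relies on long runs. The LSH lower bound adapts the information-theoretic argument of Bar-Yossef et al.~\cite{BJKS04} for $\ell_\infty$.

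\section{Preliminaries}

\subsection{Distance measures for curves}

A \emph{curve} is a finite nonempty sequence $P=p_1,p_2,\dots$ of points in $\R^d$. For an interval $I$ of indices, the \emph{piece} $P[I]$ is the subsequence $(p_i)_{i\in I}$. The vertices of a piece keep their original indices.

A \emph{traversal} of two pieces $X$ and $Y$ is a sequence of index pairs $(i,j)$. It starts with the two first indices and ends with the two last ones, and each step increases $i$, $j$ or both by one. Its \emph{DTW cost} is the sum of $\|x_i-y_j\|$ over its pairs. The distance $\dtw(P,Q)$ is the least DTW cost of a traversal of $P$ and $Q$.

Let $w\ge2$ be an integer. A traversal is \emph{$w$-anchored} if $|i-j|\le w/2$ for all its pairs. It is \emph{$w$-speed} if no vertex occurs in more than $w$ pairs. We call $w$ the \emph{width} or the \emph{speed}. Minimizing the DTW cost over such traversals gives $d_{w,\mathrm{aDTW}}$ and $d_{w,\mathrm{sDTW}}$. A minimum over the empty set is $\infty$.

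\begin{lemma}\label{lem:comp}
Let $T_1$ be a traversal of $X$ and $Y$, and let $T_2$ be a traversal of $Y$ and $Y'$. There is a traversal $T$ of $X$ and $Y'$ such that every pair $(i,i')\in T$ \emph{passes through} some index $j$, meaning that $(i,j)\in T_1$ and $(j,i')\in T_2$.
\end{lemma}
\begin{proof}
The partners of $j$ in $T_1$ and in $T_2$ form intervals $I_j$ and $I'_j$. Choose a monotone path through $I_j\times I'_j$ from its smallest to its largest pair. The first element of $I_{j+1}$ equals the last element of $I_j$ or exceeds it by one, and the same holds for $I'_{j+1}$ and $I'_j$. So we can concatenate the paths and delete repeated pairs.
\end{proof}

\subsection{Near-neighbor searching}

The input is a set $\cS$ of $n\ge2$ curves and a radius $r>0$. Input and query curves have at most $m$ vertices. Since $m$ is only an upper bound, we may assume that it exceeds any given constant. We use the real RAM with a floor operation, and $\log$ has base two.

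A data structure for the $w$-anchored problem has \emph{approximation factor $c$ and width $w'$} if the following holds for every query $Q$.
\begin{enumerate}
\item If $d_{w,\mathrm{aDTW}}(P,Q)\le r$ for some $P\in\cS$, then a curve is reported with probability at least $1-1/n$.
\item Any reported curve $P'\in\cS$ satisfies $d_{w',\mathrm{aDTW}}(P',Q)\le cr$, and in particular $\dtw(P',Q)\le cr$.
\end{enumerate}
The $w$-speed problem and the unconstrained problem are defined in the same way.

We use the basic hash function of Driemel and Silvestri to obtain a small alphabet. Take a grid of cubes of side $2dr$, shifted uniformly at random. Let $h(P)$ be the sequence of cells containing the vertices of $P$, with consecutive repetitions removed.

\begin{lemma}[{\cite[Section 7.1]{DS17}}]\label{lem:grid}
If $\dtw(P,Q)\le r$, then $\Pr[h(P)=h(Q)]\ge1/2$.
\end{lemma}

Indeed, the grid separates two points at distance $s$ with probability at most $s/(2r)$, and one sums over the pairs of an optimal traversal.

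\section{Comparing curves with words}\label{sec:words}

\subsection{Graded distances}

We treat the two constraints together. Fix one of them, its parameter $w$, and an integer $G\ge1$. For an integer $g\ge0$, we define traversals of \emph{grade $g$} and three numbers $b,\kappa,\kappa'$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|c|}
\hline
 & A traversal has grade $g$ if & $b$ & $\kappa$ & $\kappa'$\\
\hline
anchored & $|i-j|\le gw/2$ for all its pairs & $Gw$ & $2$ & $4Gw$\\
speed & no vertex occurs in more than $w^g$ pairs & $1$ & $w^G$ & $2w^G$\\
\hline
\end{tabular}
\end{center}
Grade $1$ is the given constraint, and grade $g$ implies grade $g+1$. If $T_1$ and $T_2$ in Lemma~\ref{lem:comp} have grades $g$ and $g'$, then $T$ has grade $g+g'$.

A \emph{word} is a sequence of points $A=(a_j)_{j\in I}$ indexed by an interval $I$. Partition the positive integers into consecutive \emph{windows} of $b$ indices each. The \emph{window cost} of a traversal $T$ of a piece $X$ and a word $A$ is
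\[
 \sum_{\text{windows }J}\ \max\{\|x_i-a_j\| : (i,j)\in T,\ j\in J\},
\]
where an empty maximum is zero. Note that the windows refer to the indices of the word. Let $\dist_g(X,A)$ be the least window cost of a traversal of grade $g$. It is nonincreasing in $g$.

We can compute $\dist_g(X,A)$ in time $\poly(m)$ by dynamic programming. A state records the current pair, the number of partners that each of its two vertices has had so far, and the pair attaining the maximum in the current window.

\subsection{Analysis}

The first lemma takes the place of the triangle inequality. The cost of the comparison with the word has coefficient one on the right-hand side.

\begin{lemma}\label{lem:transfer}
Suppose that the pieces $X$ and $Y$ have a traversal of grade $1$ and DTW cost $e$. Then for every word $A$ and every $0\le g<G$,
\[ \dist_{g+1}(X,A)\le \dist_g(Y,A)+\kappa e. \]
\end{lemma}
\begin{proof}
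We may assume that the right-hand side is finite. Let $T_1$ be the given traversal and let $T_2$ attain $\dist_g(Y,A)$. Their composition from Lemma~\ref{lem:comp} has grade $g+1$. For each window $J$ that meets the word, take a pair $(i,j)$ of the composition that attains the maximum in $J$, and let it pass through the index $u$ of $Y$. Then
\[ \|x_i-a_j\|\le\|x_i-y_u\|+\|y_u-a_j\|. \]
The last terms add up to at most the window cost of $T_2$. Charge the term $\|x_i-y_u\|$ to the pair $(i,u)\in T_1$.

This pair is charged only by windows containing a partner of $u$ in $T_2$. In the anchored case these partners lie among $gw+1\le b$ consecutive indices, so they meet at most two windows. In the speed case there are at most $w^g$ of them. Each pair of $T_1$ is thus charged at most $\kappa$ times.
\end{proof}

\begin{lemma}\label{lem:concat}
Let $I$ be the disjoint union of consecutive intervals $I_1,\dots,I_s$, and let $A_u$ be a word indexed by $I_u$. Then $\dist_g(Q[I],A_1\cdots A_s)\le\sum_u\dist_g(Q[I_u],A_u)$.
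\end{lemma}
\begin{proof}
Concatenate optimal traversals. They share no vertices, so the grade is still $g$. If a window meets several of the intervals, its maximum is at most the sum of the maxima in these intervals.
\end{proof}

\begin{lemma}\label{lem:final}
If $\dist_G(P,A)\le\Theta$ and $\dist_G(Q,A)\le\Theta$, then $P$ and $Q$ have a traversal of grade $2G$ and DTW cost at most $2\kappa'\Theta$.
\end{lemma}
\begin{proof}
Compose two optimal traversals through $A$. Consider the pairs that pass through a fixed window $J$. The distance of each is at most the sum of the two maxima for $J$. In the anchored case these pairs involve at most $b+Gw=2Gw$ vertices of each curve, and in the speed case at most $w^G$. They lie on a monotone path, so there are at most $\kappa'$ of them. Now sum over the windows.
\end{proof}

\section{A search tree of dictionaries}\label{sec:ds}

\subsection{Algorithm}

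The construction has integer parameters $k\ge2$, $\tau\ge1$ and $M\ge2$, and a real parameter $0<\eta\le1/2$. Here $k$ is the number of sub-blocks of a block, $\tau$ controls the overlap of the children of a node, $M$ is the factor by which children shrink, and $\eta$ is the failure probability at one node. Put
\[
 L=\lceil\log_km\rceil,\qquad g_j=2\tau j,\qquad G=g_{L+1}+1,\qquad Z=\max\{m^{2d+1},(Mm^4)^k\}.
\]
We use the graded distances for this value of $G$. Further, put
\[
 \Delta=\kappa r/\eta,\qquad \Theta=10\tau(L+1)\Delta,\qquad \Lambda=\{\Delta/2^u : u=0,\dots,\lceil\log m\rceil\}.
\]
A \emph{scale} is a pair $(\theta,\lambda)$ such that $\lambda\in\Lambda$ and $\theta\in[0,\Theta]$ is an integer multiple of $\lambda$. There are at most $40\tau(L+1)m+|\Lambda|$ scales. This is at most $m^2$ once $m$ exceeds a constant depending on $\tau$, which we assume.

\paragraph{Buckets and blocks.}
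Group the input curves into \emph{buckets} by the value of $h$ from Lemma~\ref{lem:grid}. The hash value of a bucket consists of at most $m$ cells. Subdivide each of them into $\lceil 2d^{3/2}m\rceil^d$ equal cubes, and let the \emph{alphabet} $\Sigma$ of the bucket be the set of their centers. For large $m$ we have $|\Sigma|\le m^{2d+1}$. Every vertex of a curve with this hash value is within distance $r/m$ of $\Sigma$.

We build one tree for each bucket and each query length $\ell\le m$. For $j=0,\dots,L$, cut $\{1,\dots,\ell\}$ into consecutive \emph{blocks of level $j$}, each of length $k^j$ except possibly the last. A block of level $j\ge1$ is the union of at most $k$ \emph{sub-blocks} of level $j-1$. Level $L$ has a single block, the \emph{top block}. Blocks of different levels are regarded as distinct, and there are at most $m^2$ blocks in all.

\paragraph{Building a node.}
A node $v$ holds a set $\cS_v$ of $n_v$ curves, and the root holds the bucket. If $n_v\le M$, then $v$ is a leaf. Otherwise we compute a \emph{dictionary} $\cD_I$ for every block $I$, in order of increasing level.

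Let $I$ have level $j$. Its list $\cC_I$ of \emph{candidates} consists of words indexed by $I$, in a fixed order. For $j=0$ the candidates are the points of $\Sigma$. For $j\ge1$ they are all concatenations of one word from the dictionary of each sub-block. Given a scale $(\theta,\lambda)$ and a candidate $A$, define nested sets of pieces by $B_{-1}(A)=\emptyset$ and
\[
 B_i(A)=\{X:\dist_{g_j+i}(X,A)\le\theta+i\lambda\},\qquad 0\le i\le2\tau .
\]
The dictionary $\cD_I$ starts empty. For each scale separately, initialize $U$ to the set of all pieces of curves in $\cS_v$, and make two passes over the candidates. Pieces of different curves count as different, and initially $|U|\le m^2n_v$.
\begin{enumerate}
\item For each $A\in\cC_I$ in turn: if $|U\cap B_{2\tau-1}(A)|>n_v/M$, then add $A$ to $\cD_I$ and delete the pieces in $B_{2\tau-1}(A)$ from $U$.
\item For each $A\in\cC_I$ in turn: let $i(A)$ be the least $i\in\{0,2,\dots,2\tau-2\}$ with
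\begin{equation}\label{eq:grow}
 |U\cap B_{i+1}(A)|\le Z^{1/\tau}\max\{|U\cap B_{i-1}(A)|,\ n_v/Z\}.
\end{equation}
Create a child of $v$, labeled $(I,\theta,\lambda,A)$, holding the curves that have a piece in $U\cap B_{i(A)+1}(A)$. Then delete the pieces in $B_{i(A)-1}(A)$ from $U$.
\end{enumerate}
Empty children are discarded. The node stores the dictionaries and, for every block and scale, the numbers $i(A)$. For each word $A$ in the dictionary of the top block it also stores a curve $P_A\in\cS_v$ with $\dist_G(P_A,A)\le\Theta$, if there is one.

\paragraph{Answering a query.}
A \emph{walk} for a query $Q$ starts at the root of the tree for $h(Q)$ and the length of $Q$, if that tree exists. At a leaf, we compute the constrained distance from $Q$ to each curve, and report a curve at distance at most $r$ if there is one. At an inner node, we perform the following steps for $j=0,1,\dots,L$.
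\begin{enumerate}
\item For each block $I$ of level $j$, compute
\[ \delta_I=\min_{A\in\cD_I}\dist_{g_{j+1}}(Q[I],A). \]
If $j=0$, let $\gamma_I$ be the distance from the single vertex of $Q[I]$ to $\Sigma$. If $j\ge1$, let $\gamma_I$ be the sum of $\delta_{I'}$ over the sub-blocks $I'$ of $I$.
\item Let $\lambda_I$ be the largest $\lambda\in\Lambda$ with $\delta_I\ge\gamma_I+(2\tau+1)\lambda$. If there is none, let $\lambda_I=0$.
\item If $\sum_I\lambda_I<\Delta$, then $Q$ \emph{passes} level $j$ and we continue with the next level.
\item Otherwise pick a block $I$ of level $j$ with probability proportional to $\lambda_I$. Let $\lambda=\lambda_I$ and $\theta=\lambda\lceil\gamma_I/\lambda\rceil$. For this scale, find the first $A\in\cC_I$ with $Q[I]\in B_{i(A)}(A)$. Continue the walk at the child $(I,\theta,\lambda,A)$, or stop if that child was discarded.
\end{enumerate}
If $Q$ passes all levels, let $A$ be a word attaining $\delta_I$ for the top block $I$. We report $P_A$ if it exists, and the walk ends.

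\subsection{Analysis}

We first bound the size of a node and of its children. Let $\Gamma=2m^6Z^{1/\tau}$.

\begin{lemma}\label{lem:size}
At every inner node $v$, the numbers $i(A)$ exist and the following hold.
\begin{enumerate}
\item $|\cD_I|\le Mm^4$ and $|\cC_I|\le Z$ for every block $I$.
\item Every child holds at most $n_v/M$ curves.
\item The sizes of the children add up to at most $\Gamma n_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a block and a scale. Each word added in the first pass deletes more than $n_v/M$ of the at most $m^2n_v$ pieces. So at most $Mm^2$ words are added. There are at most $m^2$ scales, which gives the bound on $|\cD_I|$. The bound on $|\cC_I|$ follows from the definition of $Z$.

The set $U$ only shrinks. Hence, throughout the second pass, every candidate $A$ satisfies
\begin{equation}\label{eq:rare}
 |U\cap B_{2\tau-1}(A)|\le n_v/M .
\end{equation}
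If \eqref{eq:grow} failed for all $\tau$ values of $i$, we would have $|U\cap B_{2\tau-1}(A)|>(Z^{1/\tau})^{\tau}n_v/Z=n_v$, contradicting \eqref{eq:rare}. So $i(A)$ exists. Since $i(A)+1\le2\tau-1$, inequality \eqref{eq:rare} also gives (ii).

The sets $U\cap B_{i(A)-1}(A)$ deleted in the second pass are disjoint. By \eqref{eq:grow}, the children for this block and scale therefore have total size at most
\[ Z^{1/\tau}\bigl(m^2n_v+|\cC_I|\,n_v/Z\bigr)\le2m^2Z^{1/\tau}n_v. \]
Summing over at most $m^2$ blocks and $m^2$ scales proves (iii).
\end{proof}

The next lemma shows that the errors of the levels add up. It holds whether or not $Q$ has a near neighbor.

\begin{lemma}\label{lem:pass}
At an inner node, suppose that $Q$ passes all levels below $j$, where $0\le j\le L$.
\begin{enumerate}
\item The blocks of level $j$ satisfy $\sum_I\gamma_I\le r+9\tau j\Delta$.
\item Step~(iv) of the query is well defined on level $j$.
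\item If $j=L$ and $Q$ passes this level too, then $\delta_I+\kappa r\le\Theta$ for the top block $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
On level $0$ we have $\sum_I\gamma_I\le r$ by the choice of $\Sigma$. Consider a level that $Q$ passes. Every $\lambda_I$ is less than $\Delta$. So either $2\lambda_I\in\Lambda$, or $\lambda_I=0$. The least element of $\Lambda$ is at most $\Delta/m$, and the maximality of $\lambda_I$ gives
\[ \delta_I\le\gamma_I+(2\tau+1)(2\lambda_I+\Delta/m). \]
A level has at most $m$ blocks, so
\[ \sum_I\delta_I\le\sum_I\gamma_I+3(2\tau+1)\Delta\le\sum_I\gamma_I+9\tau\Delta. \]
The left-hand side is the sum of the $\gamma_I$ on the next level, and (i) follows by induction. On level $L$ the same inequality gives $\delta_I\le r+9\tau(L+1)\Delta$. This implies (iii), because $r+\kappa r\le\Delta$.

For (ii), note that $\theta<\gamma_I+\lambda\le(9\tau L+2)\Delta\le\Theta$. Thus $(\theta,\lambda)$ is a scale. Moreover, some candidate $A$ has $\dist_{g_j}(Q[I],A)\le\gamma_I\le\theta$. For $j=0$ it is the nearest point of $\Sigma$. For $j\ge1$ it is the concatenation of the words attaining $\delta_{I'}$ for the sub-blocks $I'$, by Lemma~\ref{lem:concat}. For this candidate, $Q[I]\in B_0(A)\subseteq B_{i(A)}(A)$.
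\end{proof}

\begin{lemma}\label{lem:step}
Suppose that $P\in\cS_v$ and $Q$ have a traversal of grade $1$ and DTW cost at most $r$. If the walk ends at $v$ because $v$ is a leaf or $Q$ passes all levels, then it reports a curve. Otherwise it moves to a child holding $P$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
The claim is clear for a leaf. If $Q$ passes all levels, then the word $A$ that it finds has $\dist_{G-1}(Q,A)+\kappa r\le\Theta$ by Lemma~\ref{lem:pass}. Lemma~\ref{lem:transfer} gives $\dist_G(P,A)\le\Theta$, so $P_A$ exists.

Now let $j$ be the first level that $Q$ does not pass. For a block $I$ of this level, consider the pairs of the given traversal whose index in $Q$ lies in $I$. They form a traversal of grade $1$ of $Q[I]$ and a piece $X_I$ of $P$. Let $e_I$ be its DTW cost, so that $\sum_Ie_I\le r$. The blocks with $\lambda_I<\kappa e_I$ have total weight at most
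\[ \kappa r=\eta\Delta\le\eta\sum_I\lambda_I . \]
With probability at least $1-\eta$, the chosen block therefore satisfies $\kappa e_I\le\lambda$. Assume that this happens. We show that $P$ lies in the chosen child.

Apply Lemma~\ref{lem:transfer} in both directions. For every candidate $A'$ and $0\le i<2\tau$ we get
\begin{equation}\label{eq:link}
 X_I\in B_i(A')\ \Rightarrow\ Q[I]\in B_{i+1}(A'),\qquad
 Q[I]\in B_i(A')\ \Rightarrow\ X_I\in B_{i+1}(A').
\end{equation}
We follow $X_I$ through the two passes for the block $I$ and the scale $(\theta,\lambda)$. We have
\[ \delta_I\ge\gamma_I+(2\tau+1)\lambda>\theta+2\tau\lambda \]
and $g_{j+1}=g_j+2\tau$. So $Q[I]\notin B_{2\tau}(A')$ for every $A'\in\cD_I$. By \eqref{eq:link}, the piece $X_I$ is not deleted in the first pass.

Let $A$ be the candidate selected by the query. If an earlier candidate $A'$ deleted $X_I$ in the second pass, then \eqref{eq:link} would give $Q[I]\in B_{i(A')}(A')$, contrary to the choice of $A$. Hence $X_I$ is still in $U$ when $A$ is processed. Finally, $Q[I]\in B_{i(A)}(A)$ implies $X_I\in B_{i(A)+1}(A)$.
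\end{proof}

In the following theorem, the degree of the polynomials hidden by $O^*$ does not depend on $w$ or on the parameters.

\begin{theorem}\label{thm:general}
Let $H=\log n/\log M$, and let $m$ exceed a constant depending on $d$ and $\tau$. For either constraint there is a near-neighbor data structure with preprocessing time and space $O^*(n\Gamma^HZ)$, query time $O^*(4^{\eta H}Z)$ and approximation factor
\[ c=20\tau(L+1)\kappa\kappa'/\eta . \]
The query and the reported curve have a traversal of grade $2G$ and DTW cost at most $cr$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:size}(ii), a node of depth $u$ holds at most $n/M^u$ curves. So every node has depth at most $H$, and a walk visits at most $H$ inner nodes. Fix a query length. By Lemma~\ref{lem:size}(iii), the nodes of depth $u$ in the trees of all buckets have total size at most $n\Gamma^u$. The total over all depths is at most $2n\Gamma^H$. A node $v$ is built in time $n_vZ\poly(m)$, and a walk spends time $Z\poly(m)$ in it.

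A curve reported at a leaf has constrained distance at most $r$. If $P_A$ is reported at an inner node, then $\dist_G(P_A,A)\le\Theta$ by construction and $\dist_G(Q,A)\le\Theta$ by Lemma~\ref{lem:pass}(iii). Lemma~\ref{lem:final} gives a traversal of grade $2G$ and DTW cost at most $2\kappa'\Theta=cr$.

Suppose that some $P\in\cS$ is within constrained distance $r$ of $Q$. With probability at least $1/2$ we have $h(P)=h(Q)$. In that case, by Lemma~\ref{lem:step}, a walk reports a curve with probability at least $(1-\eta)^H\ge4^{-\eta H}$. We perform $\lceil4^{\eta H}\rceil$ independent walks, which succeeds with constant probability. Repeating the whole construction with $O(\log n)$ independent grids lowers the failure probability to $1/n$.
\end{proof}

\section{Bounds for the two constraints}

\subsection{Anchored distances}

Here the width grows only linearly with the grade. We can afford a binary hierarchy and enough ball growing to make the space almost linear.

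\begin{theorem}\label{thm:anch}
For every fixed $\eps>0$ and every $w\ge2$, there is a data structure for the $w$-anchored problem with width $O(w\log m)$, preprocessing time and space $O^*(n^{1+\eps})$, and either
\begin{enumerate}
\item approximation factor $O(w\log^2m)$ and query time $O^*(n^{\eps})$, or
\item approximation factor $O(w\log m\log(nm))$ and query time $O^*(1)$.
\end{enumerate}
The hidden constants and exponents depend only on $\eps$ and $d$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:general} with $k=2$, $M=m^C$ and $\tau=\max\{2d+1,2C+8\}$, where $C=\lceil8/\eps\rceil$. Then $Z=m^{\tau}$ and $\Gamma=2m^7\le m^8$. Hence $\Gamma^H\le n^{8/C}\le n^{\eps}$. Both $L$ and $G$ are $O(\log m)$. The width is $2Gw$, and $\kappa\kappa'=8Gw$, so $c=O(w\log^2m/\eta)$.

For (i) take $\eta=1/2$, so that $4^{\eta H}=2^H\le n^{1/C}$. For (ii) take $\eta=1/(H+2)$, so that $4^{\eta H}\le4$ and $1/\eta=O(\log(nm)/\log m)$.
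\end{proof}

The width need not be known in advance. Build the data structure for all powers of two up to $2m$, query all of them, and keep the answer of least DTW distance. This solves the unconstrained problem with factor $O(w\log^2m)$, where $w\ge2$ is the width of any traversal of cost at most $r$ between the query and an input curve.

\subsection{Bounded-speed distances}

Here the speed grows exponentially with the grade. We therefore use few levels and only two grades per level.

\begin{theorem}\label{thm:speed}
Let $w,k\ge2$ be integers and put $w'=w^{10}m^{4\log_kw}$. There is a data structure for the $w$-speed problem with speed at most $w'$, preprocessing time and space $(nm)^{O(k)}$, and either
\begin{enumerate}
\item approximation factor $O(w'\log m)$ and query time $O^*(m^{O(k)}n^{1/\log m})$, or
\item approximation factor $O(w'\log(nm))$ and query time $O^*(m^{O(k)})$.
\end{enumerate}
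In particular, for fixed $w$ and $\eps>0$, approximation factor and speed $O(m^{\eps})$ can be achieved with polynomial space and query time $O^*(n^{\eps})$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:general} with $\tau=1$ and $M=m$. Then $Z$ and $\Gamma$ are $m^{O(k)}$, and $\Gamma^H=n^{O(k)}$. We have $G=2L+3\le2\log_km+5$. Thus the speed is $w^{2G}\le w'$, and $\kappa\kappa'\le2w'$. So $c=O(w'\log m/\eta)$. The choices $\eta=1/2$ and $\eta=1/(H+2)$ give (i) and (ii).

For the last claim use (i) with $k=\lceil w^{5/\eps}\rceil$ and $m\ge2^{1/\eps}$. Then $w'=O(m^{4\eps/5})$.
\end{proof}

For fixed $w$ and $\eps$, we can also split the input into groups of size $n^{\beta}$, for a small constant $\beta>0$, and search each group. This keeps the factor $O(m^{\eps})$ with space $O^*(n^{1+\eps})$ and query time $O^*(n^{1-\Omega(1)})$.

\section{Lower bounds}\label{sec:lower}

All curves in this section lie on the real line.

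\subsection{Conditional lower bounds}

The orthogonal vectors problem asks whether two given sets of $n$ vectors in $\{0,1\}^K$ contain vectors $x$ and $y$, one from each set, with $\sum_ix_iy_i=0$. The \emph{orthogonal vectors conjecture} says that no randomized algorithm solves it in time $n^{2-\delta}\poly(K)$ for any $\delta>0$. Call a data structure \emph{efficient} if it has preprocessing time $\poly(n,m)$ and query time $O^*(n^{1-\delta})$ for some fixed $\delta>0$.

\begin{theorem}\label{thm:ov}
Assume the orthogonal vectors conjecture and fix $0<\eps<1$. No efficient data structure achieves any of the following, where $w$ is part of the input.
\begin{enumerate}
\item Approximation factor $m^{1-\eps}$ for unconstrained DTW.
\item Approximation factor $w^{1-\eps}$ for the $w$-anchored or the $w$-speed problem, with any $w'$.
\item Any finite approximation factor for the $w$-anchored problem with width $w'<3w$.
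\end{enumerate}
\end{theorem}
\begin{proof}
In each case we map vectors $x$ and $y$ to curves $P_x$ and $Q_y$ with $\poly(K)$ vertices. Orthogonal pairs will be near, and $P_x$ will be a valid answer for $Q_y$ only if $x$ and $y$ are orthogonal. This suffices, by the usual splitting argument. Indeed, let the preprocessing time be $O^*(n^a)$ with $a\ge1$. Divide the first set into groups of size $s=\lceil n^{1/(2a)}\rceil$, build a data structure for each group, and query each with every vector of the second set. This takes time $(n^{3/2}+n^2s^{-\delta})\poly(K,\log n)$ and finds an orthogonal pair with constant probability if there is one.

For (i) and (ii), assume $K\ge2$ and let $\ell$ be the least integer above $(2K^2)^{1/\eps}$. Both curves consist of $K$ parts of length $\ell+1$. Part $i$ of $P_x$ is the vertex $3i+x_i$ followed by $\ell$ zeros. Part $i$ of $Q_y$ is the vertex $3i$ followed by $\ell$ zeros if $y_i=0$. It is $\ell$ copies of $3i$ followed by one zero if $y_i=1$. Put $m=K(\ell+1)$, $w=2\ell\le m$ and $r=K$.

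Suppose that $x$ and $y$ are orthogonal. Within each part, pair the nonzero vertices with each other and the zeros with each other, going along the diagonal if $y_i=0$. A part costs at most $1$ if $y_i=0$, and nothing if $y_i=1$. This traversal is $w$-anchored and $w$-speed, and its cost is at most $r$. Suppose instead that $x_i=y_i=1$. Then $Q_y$ has $\ell$ vertices at distance at least $1$ from every vertex of $P_x$. Hence
\[ \dtw(P_x,Q_y)\ge\ell>2K^2\ell^{1-\eps}\ge m^{1-\eps}r\ge w^{1-\eps}r . \]

For (iii), let $w=2u$ for any integer $1\le u\le\poly(K)$, and use $K$ parts of length $5u$. Part $i$ consists of $s_i$ copies of $2i$ followed by copies of $2i+1$. Here $s_i=2u+2ux_i$ for $P_x$, and $s_i=3u-2uy_i$ for $Q_y$. The two values of $s_i$ differ by $3u$ if $x_i=y_i=1$, and by $u$ otherwise. If $x$ and $y$ are orthogonal, pairing equal runs gives a $w$-anchored traversal of cost zero. Conversely, a traversal of cost zero must pair the last vertices of equal runs. So if $x_i=y_i=1$, every traversal of width less than $3w$ costs at least $1$. Take $r=1/(2c)$.
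\end{proof}

The gap in the proof of (ii) is $w/(2K)$. If the conjecture holds already for polylogarithmic $K$, then the factor in Theorem~\ref{thm:anch} is optimal up to polylogarithmic terms.

\subsection{Locality-sensitive hashing}

We allow asymmetric schemes, given by a random pair of functions $(h_1,h_2)$ that does not depend on the input set. Two curves $P,Q$ \emph{collide} if $h_1(P)=h_2(Q)$. If near curves collide with probability $\alpha$, the standard LSH data structure needs $\Omega(1/\alpha)$ tables. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:linf}
Let $(h_1,h_2)$ be a random pair of functions on $\{0,\dots,N\}^K$, and let $\alpha>0$. Suppose that $x$ and $y$ collide with probability at least $\alpha$ whenever $\|x-y\|_\infty\le1$, and with probability at most $\alpha/2$ whenever $\|x-y\|_\infty=N$. Then $\ln(1/\alpha)\ge K/(32(2N+1)^2)$.
\end{lemma}

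\begin{theorem}\label{thm:lsh}
Let $1\le c\le m/4$ and $r>0$. Consider a hashing scheme for curves with at most $m$ vertices. Suppose that $P$ and $Q$ collide with probability at least $\alpha$ if $d_{2,\mathrm{sDTW}}(P,Q)\le r$, and with probability at most $\alpha/2$ if $\dtw(P,Q)>cr$. Then
\[ \alpha\le\exp\bigl(-\Omega(\sqrt{m/c}\,/\log^2m)\bigr). \]
\end{theorem}
\begin{proof}
Let $K=\lfloor\sqrt{m/(4c)}\rfloor$, and let $2^t$ be the largest power of two not exceeding $m/K$. Then $2^t>m/(2K)\ge2cK$ and $1\le t\le\log m$. By scaling, we may assume $r=2K$.

For $x\in\{-t,\dots,t\}^K$, let $P_x$ consist of $K$ runs. Run $i$ has $2^{|x_i|}$ vertices, located at $3i+1$ if $x_i>0$ and at $3i$ otherwise. The curve has at most $m$ vertices.

If $\|x-y\|_\infty\le1$, then the lengths of corresponding runs are equal or have ratio two, so the runs can be traversed with speed two. Their locations agree unless $\{x_i,y_i\}=\{0,1\}$, in which case the cost is $2$. Hence $d_{2,\mathrm{sDTW}}(P_x,P_y)\le r$. If $\{x_i,y_i\}=\{-t,t\}$ for some $i$, then each curve has $2^t$ vertices at distance at least $1$ from all vertices of the other. Hence $\dtw(P_x,P_y)\ge2^t>cr$. Now apply Lemma~\ref{lem:linf} with $N=2t$.
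\end{proof}

Since $\dtw\le d_{2,\mathrm{sDTW}}$, the theorem applies to schemes for unconstrained DTW as well.

\section{Conclusion}

Under the orthogonal vectors conjecture, the linear factor of Driemel and Silvestri is essentially the best possible for unconstrained DTW. Under the constraints used in practice it is far from the best possible. For a band, the right factor is essentially its width. For constant speed, every positive power of $m$ can be reached in polynomial space, although hashing alone reaches no exponent below one.

We do not know whether a polylogarithmic factor is possible for constant speed. For a band, the width needed for the reported curve lies between $3w$ and $O(w\log m)$. Our bounds are polynomial in $m$, but the degree is large and depends on $\eps$ and $d$, and for bounded speed also on $w$. A query time nearly linear in $m$ would be needed for the method to compete with the existing heuristics.

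\appendix
\section{A hashing lower bound for $\ell_\infty$}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:linf}]
We follow the approach of~\cite{BJKS04}, applied to the distribution conditioned on a collision. The domain is finite, so we may assume that $F=(h_1,h_2)$ takes finitely many values. Let $e_0,\dots,e_{2N}$ be the pairs
\[ (0,0),\ (1,0),\ (1,1),\ (2,1),\ \dots,\ (N,N). \]
Choose $(X_i,Y_i)$ uniformly among them, independently for $i=1,\dots,K$ and independently of $F$. Let $\mu$ be the joint law of $(F,X,Y)$, and let $p\ge\alpha$ be the probability that $X$ and $Y$ collide. Let $\mu'$ be $\mu$ conditioned on a collision. Its relative entropy is $D(\mu'\|\mu)=\ln(1/p)$. Under $\mu'$, let $V=h_1(X)=h_2(Y)$ and $\omega_i=(F,V,X_{<i},Y_{>i})$.

Apply the chain rule, revealing $(F,Y)$ and then $X_1,\dots,X_K$. The pair $(\omega_i,Y_i)$ is a function of $(F,Y,X_{<i})$. By convexity of relative entropy,
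\[ \sum_i\E_{\mu'}D\bigl(\mu'(X_i\mid\omega_i,Y_i)\,\big\|\,\mu(X_i\mid Y_i)\bigr)\le\ln(1/p). \]
Revealing $(F,X)$ and then $Y_K,\dots,Y_1$ gives the same inequality with $X_i$ and $Y_i$ exchanged.

Put $\nu_j=\mu'((X_i,Y_i)=e_j\mid\omega_i)$. Any two consecutive pairs $e_j,e_{j+1}$ share one coordinate, and given this coordinate, $\mu$ is uniform on the two pairs. Choose $i$ uniformly and $\omega_i$ according to $\mu'$. Pinsker's inequality yields
\[ \E\sum_{j=0}^{2N-1}\frac{(\nu_j-\nu_{j+1})^2}{\nu_j+\nu_{j+1}}\le\frac{4\ln(1/p)}{K}, \]
where $0/0=0$. Let $\xi=\sum_j|\nu_j-\nu_{j+1}|$. By the Cauchy--Schwarz inequality, $\E\,\xi\le\sqrt{8\ln(1/p)/K}$. Also, $\nu_j\ge1/(2N+1)-\xi$ for all $j$.

Now fix $i$, $F$, $X_{<i}$, $Y_{>i}$ and a hash value $v$. Under $\mu$, the remaining vectors $X_{>i}$ and $Y_{<i}$ are conditionally independent. If we set $(X_i,Y_i)$ to any pair $(s,s')$, then both hash values equal $v$ with a probability of the form $f(s)f'(s')$. Let $\pi$ be the average of this product over $e_0,\dots,e_{2N}$. If $\pi>0$, then the product at $e_j$ equals $(2N+1)\pi\nu_j$. Therefore
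\[
 \frac{f(0)f'(N)+f(N)f'(0)}{2}\ \ge\ \sqrt{f(0)f'(0)\cdot f(N)f'(N)}\ \ge\ \pi\bigl(1-(2N+1)\xi\bigr).
\]
Sum this over $v$, and average over $i$ and over $(F,X_{<i},Y_{>i})$ under $\mu$. The left-hand side becomes the collision probability of a random pair at distance $N$, which is at most $\alpha/2\le p/2$. On the right-hand side, the weights $\pi$ turn this average into $p$ times the expectation under $\mu'$. Thus
\[ \frac p2\ \ge\ p\Bigl(1-(2N+1)\sqrt{8\ln(1/p)/K}\Bigr). \]
It follows that $\ln(1/\alpha)\ge\ln(1/p)\ge K/(32(2N+1)^2)$.
\end{proof}

\end{document}
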